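\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{2}}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\E}{\mathcal{E}}
\newcommand{\n}[1]{\Vert #1\Vert}
\newcommand{\lra}[1]{\langle #1\rangle}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}

\begin{document}

\title[Global well-posedness of the Boltzmann equation: a short proof]{A Short Proof of Sharp Global Well-posedness and Scattering for the Boltzmann Equation}
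\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Shen and Zhang proved that the 3D cutoff Boltzmann equation with $-\frac12\le\ga\le0$ is globally well-posed in $L_v^{2,s+\ga}H_x^s$, $s>1$, for non-negative data that are small in the scaling-critical norm, and that the solutions scatter. We give a short proof of their theorem. The solution is built by contraction underneath a single free wave $F(x-tv,v)$, whose profile $F$ solves a stationary equation. Positivity of the collision integrals reduces all the bilinear estimates to estimates with no derivative on the output. The argument needs no $U$-$V$ spaces, no dyadic decomposition in velocity, and no two-sided Kaniel--Shinbrot iteration. It also gives conservation of mass and a larger uniqueness class.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The Boltzmann equation describes a dilute gas through the density $f(t,x,v)$ of particles with position $x\in\R^3$ and velocity $v\in\R^3$. A basic question is how rough the data can be while the solution remains global, unique and stable. For small data in weighted Sobolev spaces, X.~Chen, Shen and Zhang \cite{CSZ} found the sharp range of regularity. The purpose of this paper is to give a short proof of their result.

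We study the Cauchy problem
\begin{equation}\label{eq:B}
(\partial_t+v\cdot\nabla_x)f=Q^+(f,f)-Q^-(f,f),\qquad f(0)=f_0,
\end{equation}
in which the gain and loss terms are
\begin{align*}
Q^+(f,g)&=\int_{\R^3}\int_{\Sp}f(v^*)g(u^*)B(u-v,\omega)\,d\omega\,du,\\
Q^-(f,g)&=fA[g],\qquad A[g]=\int_{\R^3}\int_{\Sp}g(u)B(u-v,\omega)\,d\omega\,du.
\end{align*}
Here $v^*=v-((v-u)\cdot\omega)\omega$ and $u^*=u+((v-u)\cdot\omega)\omega$. The kernel satisfies Grad's cutoff condition:
\[
B(u-v,\omega)=|u-v|^\ga\,\mathbf b(\cos\theta),\qquad 0\le\mathbf b(\cos\theta)\le C|\cos\theta|,\qquad\cos\theta=\frac{u-v}{|u-v|}\cdot\omega .
\]
We write $S(t)\phi(x,v)=\phi(x-tv,v)$ and
\[
\n{\phi}_{L_v^{2,\rho}H_x^\si}=\n{\lra{\nabla_x}^\si\lra v^\rho\phi}_{L^2_{x,v}},\qquad
\n{\phi}_{L_v^{2,\rho}L_x^p}=\n{\lra v^\rho\phi}_{L^2_vL^p_x}.
\]
Solutions are understood in the mild sense: along almost every line $t\mapsto(t,x+tv,v)$, the terms $Q^\pm(f,f)$ are locally integrable and the integrated form of \eqref{eq:B} holds.

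The global theory near vacuum goes back to Illner and Shinbrot \cite{IS}, who used the monotone iteration of Kaniel and Shinbrot \cite{KS}. Strichartz estimates later allowed data in Lebesgue spaces \cite{Ar,HJ}. In Sobolev spaces, T.~Chen, Denlinger and Pavlovi\'c obtained local well-posedness for $s>1$ \cite{CDP1}. They then proved a global result in 2D by starting the Kaniel--Shinbrot iteration from a solution of the gain-term-only equation \cite{CDP2}. The norm left invariant by the scalings of \eqref{eq:B} is $\n{|\nabla_x|^{1/2}|v|^{1/2+\ga}f_0}_{L^2_{x,v}}$. Nevertheless the problem is ill-posed for $s<1$ \cite{CH,CSZ2}. It is in this sense that the following theorem of \cite{CSZ} is sharp.

\begin{theorem}[Main Theorem]\label{thm:main}
Fix $s>1$ and $\ga\in[-\frac12,0]$. There is $\eta>0$ such that \eqref{eq:B} is globally well-posed in $C([0,\infty);L_v^{2,s+\ga}H_x^s)$ for data satisfying
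\begin{equation}\label{eq:data}
0\le f_0\in L_v^{2,s+\ga}H_x^s,\qquad\n{\lra{\nabla_x}^{\frac12}\lra v^{\frac12+\ga}f_0}_{L^2_{x,v}}\le\eta .
\end{equation}
The solution scatters. If $f_0\in L^1_{x,v}$, then $\n{f(t)}_{L^1_{x,v}}\le\n{f_0}_{L^1_{x,v}}$ for all $t\ge0$.
\end{theorem}

We prove it in the following precise form.

\begin{theorem}\label{thm:precise}
Fix $s>1$ and $\ga\in[-\frac12,0]$, and put $r=s+\ga$. There is $\eta>0$ such that the following statements hold for all $f_0$ satisfying \eqref{eq:data}, all $T\in(0,\infty)$, and all $p\in[2,\infty)$ with $\frac1p\ge\frac12-\frac s3$.
\begin{enumerate}[$(1)$]
\item $($Existence$)$ Problem \eqref{eq:B} has a non-negative solution $f\in C([0,\infty);L_v^{2,r}H_x^s)$, and
\begin{equation}\label{eq:bounds}
\begin{aligned}
f&\in L^\infty(0,\infty;L_v^{2,r}L_x^p),& Q^+(f,f)&\in L^1(0,\infty;L_v^{2,r}L_x^p),\\
A[f]&\in L^2(0,\infty;L^\infty_{x,v}),& Q^-(f,f)&\in L^1(0,T;L_v^{2,r}L_x^p).
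\end{aligned}
\end{equation}
\item $($Uniqueness$)$ Every solution $\wt f$ on $[0,T]$ with datum $f_0$ and
\begin{equation}\label{eq:class}
\wt f\in L^\infty(0,T;L_v^{2,r}L_x^2\cap L_v^{2,r}L_x^6),\qquad A[\wt f]\in L^1(0,T;L^\infty_{x,v})
\end{equation}
coincides with $f$. No sign condition is imposed on $\wt f$.
\item $($Scattering$)$ There is $f_{+\infty}\in L_v^{2,r}L_x^p$ with $\n{f(t)-S(t)f_{+\infty}}_{L_v^{2,r}L_x^p}\to0$ as $t\to+\infty$.
\item $($Lipschitz continuity$)$ The map $f_0\mapsto f\in C([0,T];L_v^{2,r}H_x^s)$ is Lipschitz on every set of data satisfying \eqref{eq:data} that is bounded in $L_v^{2,r}H_x^s$.
\item $($Persistence of regularity$)$ If $f_0\in L_v^{2,\rho}H_x^\si$ for some $\si\ge s$ and $\rho\ge r$, then
\[
f\in C([0,\infty);L_v^{2,\rho}H_x^\si),\qquad Q^\pm(f,f)\in L^1(0,T;L_v^{2,\rho}H_x^\si).
\]
\item $($Conservation of mass$)$ If $f_0\in L^1_{x,v}$, then $\n{f(t)}_{L^1_{x,v}}=\n{f_0}_{L^1_{x,v}}$ for all $t\ge0$.
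\end{enumerate}
\end{theorem}

\begin{remark}
For $s<\frac32$ the range of $p$ is $[2,\frac6{3-2s}]$, and we recover the six assertions of the detailed theorem in \cite{CSZ}. Two of them are slightly improved. The uniqueness class there also requires $Q^\pm(\wt f,\wt f)\in L^1_tL_v^{2,r}L_x^6$, and the statement about the mass there is an inequality.
\end{remark}

Recent work near vacuum treats anisotropic Besov spaces with the weight $\lra{x-(t+1)v}^l$ \cite{HLPZ}, hard spheres in $L^1$-based spaces \cite{Ni}, and the range $-2<\ga<-1$ \cite{CHJS}. These results have different hypotheses and do not contain Theorem \ref{thm:main}. We know of no earlier proof of it other than the one in \cite{CSZ}.

\subsection{Outline of Proof}
The proof in \cite{CSZ} solves the gain-term-only equation in an atomic $U^2$ space and runs the Kaniel--Shinbrot iteration. It then shows that the upper and lower limits agree, identifies the limit with a local strong solution taken from \cite{CSZ2}, and recovers its regularity. Three separate multilinear frequency analyses are needed along the way. Our proof has the following steps.

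\begin{enumerate}[\textbf{Step} 1.]
\item We estimate $Q^\pm$ on non-negative free waves, with no derivative on the output. Since $Q^\pm$ are positive operators, weights are inserted by a pointwise inequality. For the same reason, derivatives and time dependence are inserted by applying the same estimates to a square function and a maximal function. This gives one tame estimate, Proposition \ref{prop:tame}, which serves for both the global and the local theory.
\item We solve the stationary equation
\begin{equation}\label{eq:F}
F=f_0+\int_0^\infty S(-t)Q^+(S(t)F,S(t)F)\,dt
\end{equation}
by an increasing iteration. Smallness is used only here.
\item We solve \eqref{eq:B} by contraction, directly in $L_v^{2,r}H_x^s$, among the functions with $0\le f(t)\le S(t)F$. On this set the tame estimate is linear in the Sobolev norm of $f$, so the solution is global.
\end{enumerate}
Scattering then follows by dominated convergence, and uniqueness from a dual version of Step 1.

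Several ideas are borrowed. The use of Bobylev's identity \cite{Bob} with the endpoint Strichartz estimate in the variables $(x,\xi)$ comes from \cite{CDP2,CSZ}. So does the plan of controlling the solution through the gain term alone. Lemma \ref{lem:conv} is a variant of inequalities in \cite{AC,CSZ}. Energy conservation and the space $L_v^{2,r}L_x^6$ play similar roles in \cite{CSZ}. Comparison with a freely transported profile is classical \cite{IS,Ta}, the implicit treatment of the loss term is from \cite{KS}, and the telescoping sum in Section \ref{sec:tame} is a form of Bony's paraproduct \cite{Bon}. The Duhamel norm \eqref{eq:E} is standard; see for example \cite{CDP2,Ni}. The simplification comes from using \eqref{eq:F} in the Sobolev setting and from the use of positivity in Step 1.

No result of \cite{CSZ} or \cite{CSZ2} is assumed. The classical linear estimates that we quote are stated in Appendix \ref{app}.

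\subsection{Notation}
Throughout, $r=s+\ga$ and $r_c=\frac12+\ga\ge0$. We abbreviate $X^{\si,\rho}=L_v^{2,\rho}H_x^\si$, with norm $\n\cdot_{\si,\rho}$, and $Y=L_v^{2,r}L_x^6$. The group $S(t)$ is isometric on these spaces and strongly continuous on $X^{\si,\rho}$. Implicit constants depend only on $\ga$, $\mathbf b$, $s$ and the indices of the norms involved.

For functions $g,h$ of $(t,x,v)$, or of $(x,v)$, put
\[
\Ga^\pm(g,h)(t)=S(-t)Q^\pm\big(S(t)g(t),S(t)h(t)\big).
\]
In terms of $g(t)=S(-t)f(t)$, problem \eqref{eq:B} reads
\begin{equation}\label{eq:g}
\partial_tg=\Ga^+(g,g)-\Ga^-(g,g),\qquad g(0)=f_0.
\end{equation}
For an interval $I$ with left endpoint $t_0$, let $\E^{\si,\rho}(I)$ be the Banach space of functions $g(t)=g(t_0)+\int_{t_0}^t\partial_tg$ with finite norm
\begin{equation}\label{eq:E}
\n g_{\E^{\si,\rho}(I)}=\n{g(t_0)}_{\si,\rho}+\int_I\n{\partial_tg}_{\si,\rho}\,dt .
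\end{equation}
This norm dominates $\sup_I\n{g(t)}_{\si,\rho}$ and does not increase on restriction to a subinterval. We always take the representative that is absolutely continuous in $t$ for a.e.\ $(x,v)$.

\section{Bilinear Estimates for the Collision Operator}

\subsection{Estimates in the Velocity Variable}
In this subsection all functions depend on $v$ only. Put
\[
\wh f(\xi)=\int e^{-iv\cdot\xi}f(v)\,dv,\qquad\n f_{L^{2,\rho}}=\n{\lra v^\rho f}_{L^2},\qquad\n f_{Z^\rho}=\n{\lra{\nabla_\xi}^\rho\wh f\,}_{L^3_\xi}.
\]
The reflection of $\frac{v-u}{|v-u|}$ in $\omega^\perp$ defines a two-to-one map $\omega\mapsto n\in\Sp$ with $dn=4|\cos\theta|\,d\omega$. Hence the gain term with $\mathbf b=2|\cos\theta|$ is
\[
Q_*(f,g)(v)=\int_{\R^3}\int_{\Sp}|u-v|^\ga f\Big(\frac{v+u}2+\frac{|v-u|}2n\Big)g\Big(\frac{v+u}2-\frac{|v-u|}2n\Big)\,dn\,du .
\]
It is symmetric in $f$ and $g$. Energy conservation gives $\lra v^2\le\lra{v^*}^2+\lra{u^*}^2$. Therefore, for $f,g\ge0$ and $\rho\ge0$, we have the pointwise bound
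\begin{equation}\label{eq:weight}
\lra v^\rho Q^+(f,g)\lesssim Q_*(\lra\cdot^\rho f,g)+Q_*(\lra\cdot^\rho g,f).
\end{equation}

\begin{lemma}\label{lem:conv}
Let $m\in\{2,3\}$ and $p,q\in[2,\infty]$ satisfy $\frac1p+\frac1q+\frac1m=1-\frac\ga3$, with $p,q<\infty$ if $\ga<0$. Then for non-negative $f,g,h\in L^2$,
\[
\int Q_*(f,g)h\,dv\lesssim\n{\wh f\,}_{L^p}\n{\wh g}_{L^q}\n{\wh h}_{L^m}.
\]
\end{lemma}

\begin{proof}
We may assume that $f,g,h$ are Schwartz functions. Indeed, convolution with the heat kernel at time $\varepsilon$, followed by multiplication by $e^{-\varepsilon|v|^2}$, preserves positivity and increases no $L^p$ norm of the Fourier transform. The regularized functions converge a.e.\ as $\varepsilon\to0$, and Fatou's lemma applies.

Put $\xi^\pm=\frac12(\xi\pm|\xi|n)$. Exchange pre- and post-collisional velocities, and note that $\int_{\Sp}e^{-i|z|\xi\cdot n}dn$ is symmetric in $z$ and $\xi$. This gives Bobylev's identity
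\[
\wh{Q_*(f,g)}(\xi)=\int_{\Sp}\iint|u-v|^\ga f(v)g(u)e^{-iv\cdot\xi^+-iu\cdot\xi^-}\,du\,dv\,dn .
\]
We claim that
\begin{equation}\label{eq:PhiPsi}
|\wh{Q_*(f,g)}(\xi)|\lesssim\int_{\Sp}\Phi(\xi^+)\Psi(\xi^-)\,dn,\qquad\n\Phi_{L^{p_1}}\lesssim\n{\wh f\,}_{L^p},\quad\n\Psi_{L^{q_1}}\lesssim\n{\wh g}_{L^q},
\end{equation}
for some $\Phi,\Psi\ge0$ and $p_1,q_1\ge2$ with $\frac1{p_1}+\frac1{q_1}=\frac1{m'}$. If $\ga=0$, take $\Phi=|\wh f\,|$, $\Psi=|\wh g|$ and $(p_1,q_1)=(p,q)$. If $\ga<0$, the integral in $u,v$ is a constant times
\[
\int K(\zeta)\wh f(\xi^++\zeta)\wh g(\xi^--\zeta)\,d\zeta,\qquad K(\zeta)=|\zeta|^{-3-\ga}.
\]
Let $\la=\frac1p+\frac1q=\frac1{m'}-\frac\ga3<1$. H\"older's inequality with the conjugate exponents $\la p$ and $\la q$ gives the pointwise bound in \eqref{eq:PhiPsi} with
\[
\Phi=\big(K*|\wh f\,|^{\la p}\big)^{\frac1{\la p}},\qquad\Psi=\big(K*|\wh g|^{\la q}\big)^{\frac1{\la q}}.
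\]
By the Hardy--Littlewood--Sobolev inequality, convolution with $K$ maps $L^{1/\la}$ to $L^{m'}$. So the claim holds with $p_1=\la m'p\ge p$ and $q_1=\la m'q\ge q$.

The ratios $c_\pm=|\xi^\pm|/|\xi|$ depend only on the angle between $\xi$ and $n$, and $c_+^2+c_-^2=1$. Under $dn$, each of them has distribution $8\pi c\,dc$ on $(0,1)$. Since $3/p_1$ and $3/q_1$ are less than $2$, the measure
\[
d\nu=c_+^{-3/p_1}c_-^{-3/q_1}\,dn
\]
has finite mass $\nu_0$, independent of $\xi$. For a fixed angle, rotation invariance shows that the direction of $\xi^\pm$ is uniformly distributed, while $|\xi^\pm|=c_\pm|\xi|$. Consequently
\[
\iint c_\pm^3\,\Theta(\xi^\pm)\,d\nu\,d\xi=\nu_0\int\Theta\,d\xi\qquad\text{for all }\Theta\ge0 .
\]
Jensen's and H\"older's inequalities now yield
\[
\Big\Vert\int_{\Sp}\Phi(\xi^+)\Psi(\xi^-)\,dn\Big\Vert_{L^{m'}_\xi}
\lesssim\big\Vert c_+^{3/p_1}\Phi(\xi^+)\cdot c_-^{3/q_1}\Psi(\xi^-)\big\Vert_{L^{m'}(d\nu\,d\xi)}
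\lesssim\n\Phi_{L^{p_1}}\n\Psi_{L^{q_1}}.
\]
The lemma follows from \eqref{eq:PhiPsi} and Parseval's identity.
\end{proof}

\begin{lemma}\label{lem:vel}
For non-negative $f,g,h\in L^2$ and $\rho\ge0$,
\begin{align}
\n{Q^+(f,g)}_{L^{2,\rho}}&\lesssim\n f_{Z^\rho}\n g_{Z^{r_c}}+\n f_{Z^{r_c}}\n g_{Z^\rho},\label{eq:v1}\\
\n{Q^\pm(f,g)}_{L^{2,\rho}}&\lesssim\n f_{L^{2,\rho}}\n g_{Z^r}+\n f_{Z^r}\n g_{L^{2,\rho}},\label{eq:v2}\\
\int\lra v^rQ^+(f,g)h\,dv&\lesssim\n f_{L^{2,r}}\n g_{L^{2,r}}\n h_{Z^0},\label{eq:v3}\\
\n{A[g]}_{L^\infty}&\lesssim\n g_{Z^r},\label{eq:v4}
\end{align}
whenever the functions lie in $L^2$ with the weights that appear on the right.
\end{lemma}

\begin{proof}
Let $q_0=\frac6{1-2\ga}$, and let $q_*=\frac3{|\ga|}\in[6,\infty]$. Since $r>1+\ga$, Sobolev embedding in $\xi$ gives
\[
\n{\wh g}_{L^{q_0}}\lesssim\n g_{Z^{r_c}},\qquad\n{\wh g}_{L^{q_*}}\lesssim\n g_{Z^r},\qquad\n{\wh g}_{L^{q_0}}\lesssim\n g_{L^{2,r}} .
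\]
Apply Lemma \ref{lem:conv} to both terms of \eqref{eq:weight} with
\[
(p,q,m)=(3,q_0,2),\qquad(2,q_*,2),\qquad(2,q_0,3).
\]
These choices give \eqref{eq:v1}, \eqref{eq:v2} for $Q^+$, and \eqref{eq:v3}, respectively.

Next, $A[g]=c\,|\cdot|^\ga*g$. If $\ga=0$, it is bounded by $C\n{\wh g}_{L^\infty}\lesssim\n g_{Z^r}$. If $\ga<0$, choose $q>q_*$ so close to $q_*$ that $\n{\wh g}_{L^q}\lesssim\n g_{Z^r}$ still holds. The function $K$ is in $L^{q'}$ on the unit ball and in $L^{3/2}$ outside it. After regularizing $g$ as above, we get
\[
\n{A[g]}_{L^\infty}\lesssim\int K|\wh g|\,d\xi\lesssim\n{\wh g}_{L^q}+\n{\wh g}_{L^3}\lesssim\n g_{Z^r}.
\]
This is \eqref{eq:v4}, and it implies \eqref{eq:v2} for $Q^-$.
\end{proof}

\subsection{Spacetime Estimates without Derivatives}
The endpoint Strichartz estimate gives, for $\rho\ge0$,
\begin{equation}\label{eq:Str}
\begin{gathered}
\n{S(t)\phi}_{L^2_tL^3_xZ^\rho}\lesssim\n\phi_{0,\rho},\\
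\n{S(t)\phi}_{L^2_tL^6_xZ^\rho}\lesssim\n\phi_{\frac12,\rho},\qquad
\n{S(t)\phi}_{L^2_tL^\infty_xZ^\rho}\lesssim\n\phi_{s,\rho};
\end{gathered}
\end{equation}
see Appendix \ref{app}. By Minkowski's inequality and Sobolev embedding we also have
\begin{equation}\label{eq:L6}
\n{S(t)\phi}_{L^6_xL_v^{2,\rho}}\le\n\phi_{L_v^{2,\rho}L_x^6}\lesssim\n\phi_{s,\rho}.
\end{equation}
We treat two sets of parameters at once. The first is scaling-critical, and the second will be used on short time intervals:
\begin{equation}\label{eq:cases}
\begin{aligned}
&\text{(I)}&\Ga&=\Ga^+,&(\ell,\si_0,\rho_0)&=(1,\tfrac12,r_c);\\
&\text{(II)}&\Ga&=\Ga^+\text{ or }\Ga^-,&(\ell,\si_0,\rho_0)&=(2,s,r).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:base}
In both cases of \eqref{eq:cases}, for $\rho\ge\rho_0$ and time-independent $\phi,\psi\ge0$,
\begin{equation}\label{eq:base}
\n{\Ga(\phi,\psi)}_{L^\ell_tX^{0,\rho}}+\n{\Ga(\psi,\phi)}_{L^\ell_tX^{0,\rho}}\lesssim\n\phi_{0,\rho}\n\psi_{\si_0,\rho_0}+\n\phi_{0,\rho_0}\n\psi_{\si_0,\rho}.
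\end{equation}
Moreover, for time-dependent $g,h\ge0$ on a bounded interval $I$,
\begin{equation}\label{eq:dual}
\Big\Vert\int_I\Ga^+(g,h)\,dt\Big\Vert_{0,r}\lesssim|I|^{\frac12}\n g_{L^\infty(I;X^{0,r})}\n h_{L^\infty(I;Y)}.
\end{equation}
\end{lemma}

\begin{proof}
The right sides of \eqref{eq:v1} and \eqref{eq:v2} are symmetric in $f,g$, so the order of $\phi$ and $\psi$ does not matter. By H\"older's inequality in $(t,x)$, the left side of \eqref{eq:base} is bounded in case (I) by a constant times
\[
\n{S\phi}_{L^2_tL^3_xZ^\rho}\n{S\psi}_{L^2_tL^6_xZ^{r_c}}+\n{S\phi}_{L^2_tL^3_xZ^{r_c}}\n{S\psi}_{L^2_tL^6_xZ^\rho},
\]
and in case (II) by a constant times
\[
\n{S\phi}_{L^\infty_tL^2_xL_v^{2,\rho}}\n{S\psi}_{L^2_tL^\infty_xZ^r}+\n{S\phi}_{L^2_tL^3_xZ^r}\n{S\psi}_{L^\infty_tL^6_xL_v^{2,\rho}}.
\]
Now use \eqref{eq:Str} and \eqref{eq:L6}.

For \eqref{eq:dual}, test against $0\le\chi\in L^2_{x,v}$. By \eqref{eq:v3},
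\[
\int_I\iint\lra v^rQ^+(Sg,Sh)\,S\chi\,dv\,dx\,dt\lesssim\int_I\n{Sg}_{L^2_xL_v^{2,r}}\n{Sh}_{L^6_xL_v^{2,r}}\n{S\chi}_{L^3_xZ^0}\,dt .
\]
We conclude by \eqref{eq:L6}, the Cauchy--Schwarz inequality in $t$, and \eqref{eq:Str} for $\chi$.
\end{proof}

\subsection{The Tame Estimate}\label{sec:tame}
We now put derivatives on the output. In each product below, one factor enters only through a pointwise upper bound.

\begin{proposition}\label{prop:tame}
In either case of \eqref{eq:cases}, let $\si>0$, $\rho\ge\rho_0$ and $g,h\in\E^{\si,\rho}(I)$. Suppose that $|g(t)|\le G$ and $|h(t)|\le H$ on $I$, where $G,H\in X^{\si_0,\rho}$ do not depend on $t$. Then, uniformly in $I$,
\begin{equation}\label{eq:tame}
\begin{aligned}
\n{\Ga(g,h)}_{L^\ell(I;X^{\si,\rho})}\lesssim{}&\n g_{\E^{\si,\rho}}\n H_{\si_0,\rho_0}+\n g_{\E^{\si,\rho_0}}\n H_{\si_0,\rho}\\
&+\n h_{\E^{\si,\rho}}\n G_{\si_0,\rho_0}+\n h_{\E^{\si,\rho_0}}\n G_{\si_0,\rho}.
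\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
Fix a real Schwartz function $\varphi$ on $\R^3$ whose Fourier transform equals $1$ on the unit ball and vanishes outside the ball of radius $2$. For $N=1,2,4,\dots$, let $P_{\le N}$ be convolution in $x$ with $N^3\varphi(Nx)$. Put $P_{\le1/2}=0$ and $P_N=P_{\le N}-P_{\le N/2}$. With $\mathcal M$ the Hardy--Littlewood maximal operator in $x$, define
\[
g^\flat=\Big(\sum_NN^{2\si}\sup_{t\in I}|P_Ng(t)|^2\Big)^{\frac12},\qquad
G^\sharp=C\lra{\nabla_x}^{-\si_0}\mathcal M\big(\lra{\nabla_x}^{\si_0}G\big),
\]
and likewise $h^\flat$ and $H^\sharp$. These functions are non-negative and independent of $t$.

Since $\lra{\nabla_x}^{-\si_0}$ is convolution with a positive kernel, for a suitable $C$ we have
\[
|P_{\le N}g(t)|\le|N^3\varphi(N\cdot)|*\lra{\nabla_x}^{-\si_0}\big|\lra{\nabla_x}^{\si_0}G\big|\le G^\sharp .
\]
Also $\sup_I|P_Ng|\le|P_Ng(t_0)|+\int_I|P_N\partial_tg|\,dt$. Minkowski's inequality, Plancherel's theorem and the $L^2$ bound for $\mathcal M$ give
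\begin{equation}\label{eq:flat}
\n{g^\flat}_{0,\rho'}\lesssim\n g_{\E^{\si,\rho'}},\qquad\n{G^\sharp}_{\si_0,\rho'}\lesssim\n G_{\si_0,\rho'},\qquad\rho'\in\{\rho_0,\rho\}.
\end{equation}

Set $w_N=\Ga(P_Ng,P_{\le N}h)+\Ga(P_{\le N/2}g,P_Nh)$. The partial sums of $\sum_Nw_N$ telescope to $\Ga(P_{\le N}g,P_{\le N}h)$. They are dominated by $\Ga(G^\sharp,H^\sharp)$, which lies in $X^{0,\rho}$ for a.e.\ $t$ by \eqref{eq:base}. So by dominated convergence they tend to $\Ga(g,h)$ in $X^{0,\rho}$ for a.e.\ $t$.

As a function of $x$, $w_N$ is a superposition of products of translates of its arguments. Its Fourier transform $\mathcal F_xw_N$ is therefore supported in $\{|y|\le4N\}$. At frequency $y$ only the terms with $N\gtrsim\lra y$ contribute. As $\si>0$, the Cauchy--Schwarz inequality gives
\[
\lra y^{2\si}\Big|\sum_N\mathcal F_xw_N\Big|^2\lesssim\sum_NN^{2\si}|\mathcal F_xw_N|^2 .
\]
On the other hand, $\Ga$ is an integral against a non-negative kernel. Minkowski's inequality in $\ell^2_N$ thus gives the pointwise bound
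\[
\Big(\sum_NN^{2\si}|w_N|^2\Big)^{\frac12}\le\Ga(g^\flat,H^\sharp)+\Ga(G^\sharp,h^\flat).
\]
Combining the last two displays, we find that for a.e.\ $t$
\[
\n{\Ga(g,h)(t)}_{\si,\rho}\lesssim\n{\Ga(g^\flat,H^\sharp)(t)}_{0,\rho}+\n{\Ga(G^\sharp,h^\flat)(t)}_{0,\rho}.
\]
Take the $L^\ell_t$ norm and apply \eqref{eq:base} and \eqref{eq:flat}.
\end{proof}

\begin{corollary}\label{cor:local}
For $\si\ge s$, $\rho\ge r$ and a bounded interval $I$,
\begin{equation}\label{eq:local}
\n{\Ga^\pm(g,h)}_{L^1(I;X^{\si,\rho})}\lesssim|I|^{\frac12}\big(\n g_{\E^{\si,\rho}}\n h_{\E^{\si,r}}+\n g_{\E^{\si,r}}\n h_{\E^{\si,\rho}}\big).
\end{equation}
\end{corollary}

\begin{proof}
The function
\[
G=\lra{\nabla_x}^{-s}\Big(|\lra{\nabla_x}^sg(t_0)|+\int_I|\lra{\nabla_x}^s\partial_tg|\,dt\Big)
\]
satisfies $|g(t)|\le G$ on $I$, and $\n G_{s,\rho'}\le\n g_{\E^{s,\rho'}}$ for $\rho'\in\{r,\rho\}$. Define $H$ in the same way. Then use case (II) of Proposition \ref{prop:tame} and the Cauchy--Schwarz inequality in $t$.
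\end{proof}

\section{A Time-independent Majorant}

In this section we fix $\eta$ and solve \eqref{eq:F}.

\begin{proposition}\label{prop:F}
There is $\eta>0$ such that, for every $f_0$ satisfying \eqref{eq:data}, equation \eqref{eq:F} has a non-negative solution with
\[
\n F_{s,r}\lesssim\n{f_0}_{s,r}+\n{f_0}_{s,r}^2 .
\]
Moreover, $\Ga^+(F,F)\in L^1(0,\infty;X^{s,r})$, and $a(t):=\n{A[S(t)F]}_{L^\infty_{x,v}}$ belongs to $L^2(0,\infty)$.
\end{proposition}

\begin{proof}
Let $0\le\phi\in X^{s,r}$ be independent of $t$, and apply case (I) of Proposition \ref{prop:tame} with $g=h=G=H=\phi$. For $\si\in\{\frac12,s\}$ and $\rho\in\{r_c,r\}$ we obtain
\begin{equation}\label{eq:crit}
\n{\Ga^+(\phi,\phi)}_{L^1(0,\infty;X^{\si,\rho})}\le C_0\big(\n\phi_{\si,\rho}\n\phi_{\frac12,r_c}+\n\phi_{\si,r_c}\n\phi_{\frac12,\rho}\big).
\end{equation}
Take $\eta=(8C_0)^{-1}$ and define
\[
F_1=f_0,\qquad F_{k+1}=f_0+\int_0^\infty\Ga^+(F_k,F_k)\,dt .
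\]
This sequence is non-negative, increasing, and contained in $X^{s,r}$. If $\si=\frac12$ or $\rho=r_c$, the two products in \eqref{eq:crit} are equal. By induction on $k$,
\[
\n{F_k}_{\si,\rho}\le2\n{f_0}_{\si,\rho}\qquad\text{for }(\si,\rho)=(\tfrac12,r_c),\ (s,r_c),\ (\tfrac12,r).
\]
For the remaining pair of indices, \eqref{eq:crit} then gives
\[
\n{F_{k+1}}_{s,r}\le\n{f_0}_{s,r}+\tfrac14\n{F_k}_{s,r}+4C_0\n{f_0}_{s,r}^2,
\]
so that $\n{F_k}_{s,r}\le2\n{f_0}_{s,r}+8C_0\n{f_0}_{s,r}^2$ for all $k$. The pointwise limit $F$ is also the weak limit in $X^{s,r}$, so it obeys the same bound. It solves \eqref{eq:F} by monotone convergence. The last two assertions follow from \eqref{eq:crit}, and from \eqref{eq:v4} and \eqref{eq:Str}.
\end{proof}

\section{Global Existence and Persistence of Regularity}

From now on $f_0$ satisfies \eqref{eq:data}, and $F$ and $a$ are those of Proposition \ref{prop:F}. We construct a solution of \eqref{eq:g} that satisfies
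\begin{equation}\label{eq:P}
0\le g(t)\le f_0+\int_0^t\Ga^+(F,F)\,d\tau,\qquad\n{g(t)}_{L^1_{x,v}}\le\n{f_0}_{L^1_{x,v}}\exp\int_0^ta\,d\tau .
\end{equation}
The second condition is void if $f_0\notin L^1_{x,v}$. By \eqref{eq:F}, the first implies $0\le g(t)\le F$.

The change of variables $(u,v,\omega)\mapsto(u^*,v^*,-\omega)$ preserves $B$ and the measure. Hence, whenever $0\le g(t)\le F$,
\begin{equation}\label{eq:mass}
\n{\Ga^+(g,g)(t)}_{L^1_{x,v}}=\n{\Ga^-(g,g)(t)}_{L^1_{x,v}}\le a(t)\n{g(t)}_{L^1_{x,v}}.
\end{equation}

\begin{proposition}\label{prop:exist}
Suppose that $f_0\in X^{\si,\rho}$ with $\si\ge s$ and $\rho\ge r$. Then \eqref{eq:g} has a global solution that satisfies \eqref{eq:P} and belongs to $\E^{\si,\rho}([0,T])$ for every $T<\infty$. Its norm in $\E^{s,r}([0,T])$ is bounded in terms of $T$ and any upper bound for $\n{f_0}_{s,r}$.
\end{proposition}

\begin{proof}
\textbf{Local step.} Let $\phi\in X^{\si,\rho}$ satisfy \eqref{eq:P} at a time $t_0$, and put $R=1+\n\phi_{\si,\rho}$. Let $I=[t_0,t_0+cR^{-2}]$, and write $\n\cdot$ for the norm of $\E^{\si,\rho}(I)$. By \eqref{eq:local}, we can fix $c=c(\si,\rho)>0$ so that
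\[
\n{\Ga^\pm(g,h)}_{L^1(I;X^{\si,\rho})}\le\frac{\n g\,\n h}{16R}.
\]
Let $\mathcal B$ be the set of $g\in\E^{\si,\rho}(I)$ with $g(t_0)=\phi$ and $\n g\le2R$ that satisfy \eqref{eq:P} on $I$. It is closed by Fatou's lemma. It contains the constant function $\phi$, because the upper bounds in \eqref{eq:P} increase with $t$.

For $g\in\mathcal B$, define $h=\mathcal Tg$ by the linear equation
\begin{equation}\label{eq:lin}
\partial_th+\Ga^-(h,g)=\Ga^+(g,g),\qquad h(t_0)=\phi .
\end{equation}
The operator $h\mapsto\int_{t_0}^t\Ga^-(h,g)$ has norm at most $\frac18$. So \eqref{eq:lin} has a unique solution in $\E^{\si,\rho}(I)$, and $\n h\le\frac87(R+\frac R4)\le2R$. For a.e.\ $(x,v)$, \eqref{eq:lin} is a scalar ODE whose damping coefficient $S(-t)A[S(t)g]$ lies between $0$ and $a(t)$. Its datum and source are non-negative, so
\[
0\le h(t)\le\phi+\int_{t_0}^t\Ga^+(g,g)\,d\tau .
\]
This gives the first condition in \eqref{eq:P} for $h$, since $g\le F$. By \eqref{eq:mass} it also gives the second:
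\[
\n{h(t)}_{L^1}\le\n{f_0}_{L^1}\Big(e^{\int_0^{t_0}a}+\int_{t_0}^ta(\tau)e^{\int_0^\tau a}\,d\tau\Big)=\n{f_0}_{L^1}e^{\int_0^ta}.
\]
Thus $\mathcal T$ maps $\mathcal B$ into itself. For $g_1,g_2\in\mathcal B$,
\[
\n{\mathcal Tg_1-\mathcal Tg_2}\le\tfrac38\n{g_1-g_2}+\tfrac18\n{\mathcal Tg_1-\mathcal Tg_2}.
\]
So $\mathcal T$ is a contraction, and its fixed point solves the equation in \eqref{eq:g} on $I$.

\textbf{Continuation.} Repeat the local step, starting from $f_0$ at time $0$. We obtain a solution satisfying \eqref{eq:P} on an interval $[0,T^*)$. If $T^*<\infty$, the lengths of the steps tend to zero, so $\n{g(t)}_{\si,\rho}$ is unbounded on $[0,T^*)$. We show that this is impossible.

Let $I=[t_0,t_1]\subset[0,T^*)$. Case (II) of Proposition \ref{prop:tame}, with weight $r$ and $G=H=F$, gives
\[
\n g_{\E^{\si,r}(I)}\le\n{g(t_0)}_{\si,r}+C|I|^{\frac12}\n F_{s,r}\n g_{\E^{\si,r}(I)}.
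\]
Hence $\n g_{\E^{\si,r}(I)}\le2\n{g(t_0)}_{\si,r}$ whenever $2C|I|^{1/2}\n F_{s,r}\le1$. Covering $[0,T]$ by such intervals, we find
\begin{equation}\label{eq:apriori}
\n g_{\E^{\si,r}([0,T])}\le C\exp\big(CT\n F_{s,r}^2\big)\n{f_0}_{\si,r},\qquad T<T^*.
\end{equation}
Suppose that $T^*<\infty$, and let $M$ be the right side of \eqref{eq:apriori} at $T=T^*$. By \eqref{eq:local},
\[
\n g_{\E^{\si,\rho}(I)}\le\n{g(t_0)}_{\si,\rho}+C|I|^{\frac12}M\n g_{\E^{\si,\rho}(I)}.
\]
The same covering argument bounds $\n{g(t)}_{\si,\rho}$ on $[0,T^*)$, a contradiction. Therefore $T^*=\infty$. The last assertion is \eqref{eq:apriori} with $s$ in place of $\si$, combined with Proposition \ref{prop:F}.
\end{proof}

\section{Uniqueness in the Integrable Class}

\begin{proposition}\label{prop:unique}
Let $g$ be a solution given by Proposition \ref{prop:exist}. If $\wt f$ solves \eqref{eq:B} on $[0,T]$ and satisfies \eqref{eq:class}, then $\wt f(t)=S(t)g(t)$ on $[0,T]$.
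\end{proposition}

\begin{proof}
Put $\wt g=S(-t)\wt f$ and $\kappa=S(-t)A[\wt f]$. Then $\kappa\in L^1(0,T;L^\infty_{x,v})$, so the integrating factors $\exp(-\int_\tau^t\kappa)$ are uniformly bounded. The equation $\partial_t\wt g+\kappa\wt g=\Ga^+(\wt g,\wt g)$ implies
\[
\sup_{[0,T]}|\wt g|\le C\Big(f_0+\int_0^T\Ga^+(|\wt g|,|\wt g|)\,dt\Big).
\]
The right side lies in $X^{0,r}$, by \eqref{eq:dual} and \eqref{eq:class}.

The difference $w=\wt g-g$ satisfies
\[
\partial_tw+\kappa w=\Ga^+(w,\wt g)+\Ga^+(g,w)-\Ga^-(g,w).
\]
Let $I=[t_0,t_1]\subset[0,T]$ with $w(t_0)=0$, and put $W=\sup_I|w|$. By the above and $0\le g\le F$, we have $W\in X^{0,r}$ and
\[
W\le C\int_I\big(\Ga^+(W,|\wt g|)+\Ga^+(F,W)+\Ga^-(F,W)\big)\,dt .
\]
Apply \eqref{eq:dual} to the first term and case (II) of \eqref{eq:base} to the other two. This gives
\[
\n W_{0,r}\le C|I|^{\frac12}\big(\n{\wt f}_{L^\infty(0,T;Y)}+\n F_{s,r}\big)\n W_{0,r},
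\]
with $C$ independent of $I$. So $W=0$ if $|I|$ is below a fixed length, and finitely many such intervals cover $[0,T]$.
\end{proof}

\section{Scattering and Proof of the Main Theorem}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:precise}]
It suffices to prove Theorem \ref{thm:precise}. Let $g$ be given by Proposition \ref{prop:exist} with $(\si,\rho)=(s,r)$, and put $f(t)=S(t)g(t)$. For $p$ in the stated range, $X^{s,r}$ embeds in $L_v^{2,r}L_x^p$.

\textbf{Existence and uniqueness.} We have $f\in C([0,\infty);X^{s,r})$ and $0\le f(t)\le S(t)F$. Therefore
\[
0\le Q^+(f,f)\le Q^+(SF,SF),\qquad 0\le A[f]\le a(t).
\]
The first three bounds in \eqref{eq:bounds} follow from Proposition \ref{prop:F}, and the fourth follows from \eqref{eq:local}. This proves (1). Statement (2) is Proposition \ref{prop:unique}.

\textbf{Scattering.} Since $g\ge0$,
\[
\int_0^t\Ga^-(g,g)\,d\tau\le f_0+\int_0^t\Ga^+(g,g)\,d\tau\le F .
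\]
Both integrals increase with $t$, so $g(t)$ converges a.e.\ to a function $f_{+\infty}$ with $0\le f_{+\infty}\le F$. As $F\in L_v^{2,r}L_x^p$ and $p<\infty$, dominated convergence gives
\[
\n{f(t)-S(t)f_{+\infty}}_{L_v^{2,r}L_x^p}=\n{g(t)-f_{+\infty}}_{L_v^{2,r}L_x^p}\to0 .
\]

\textbf{Lipschitz continuity.} Let $g_1,g_2$ come from data in a bounded subset of $X^{s,r}$ satisfying \eqref{eq:data}. By Proposition \ref{prop:exist}, their norms in $\E^{s,r}([0,T])$ are at most a constant $M$ depending only on this set and on $T$. For $I=[t_0,t_1]\subset[0,T]$, estimate \eqref{eq:local} gives
\[
\n{g_1-g_2}_{\E^{s,r}(I)}\le\n{g_1(t_0)-g_2(t_0)}_{s,r}+C|I|^{\frac12}M\n{g_1-g_2}_{\E^{s,r}(I)}.
\]
Covering $[0,T]$ by intervals with $2C|I|^{1/2}M\le1$ proves (4).

\textbf{Persistence of regularity.} If $f_0\in X^{\si,\rho}$, Proposition \ref{prop:exist} provides a solution in $\E^{\si,\rho}([0,T])$ for every $T$, with no further smallness assumption. The corresponding solution of \eqref{eq:B} satisfies \eqref{eq:class}, so it equals $f$. The bound on $Q^\pm(f,f)$ in (5) is \eqref{eq:local}.

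\textbf{Conservation of mass.} If $f_0\in L^1_{x,v}$, then by \eqref{eq:P} and \eqref{eq:mass} the terms $\Ga^\pm(g,g)$ are integrable on $[0,t]\times\R^6$ and have the same integral. Integrating \eqref{eq:g} proves (6).
\end{proof}

\appendix
\section{Classical Inequalities and Strichartz Estimates}\label{app}

We use three facts about functions on $\R^3$; see \cite[Chapters I, III and V]{St}.
\begin{enumerate}[(a)]
\item (Hardy--Littlewood--Sobolev) If $1<p<q<\infty$ and $\frac1p-\frac1q=\frac\alpha3$, then convolution with $|\cdot|^{\alpha-3}$ maps $L^p$ to $L^q$.
\item (Sobolev) For $\alpha>0$, the operator $\lra\nabla^{-\alpha}$ is convolution with a positive integrable kernel. For $1<p\le q\le\infty$, it maps $L^p$ to $L^q$ if $\frac1p-\frac1q<\frac\alpha3$. The same holds in the case of equality if $q<\infty$.
\item (Maximal theorem) The operator $\mathcal M$ is bounded on $L^2$. For a Schwartz function $\varphi$ with $\int\varphi=1$ and $\phi\in L^2$, we have $|N^3\varphi(N\cdot)|*|\phi|\lesssim\mathcal M\phi$ uniformly in $N$, and $N^3\varphi(N\cdot)*\phi\to\phi$ a.e.\ as $N\to\infty$.
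\end{enumerate}
We also use the following case of the endpoint Strichartz estimate.

\begin{theorem}[{Keel--Tao \cite[Theorem 1.2]{KT}}]\label{thm:KT}
Let $U(t)$ be a unitary group on $L^2(\R^d)$ such that $\n{U(t)}_{L^1\to L^\infty}\lesssim|t|^{-\mu}$ for some $\mu>1$. Then
\[
\n{U(t)\phi}_{L^2(\R;L^{2\mu/(\mu-1)})}\lesssim\n\phi_{L^2}.
\]
\end{theorem}

\begin{proof}[Proof of \eqref{eq:Str}]
Let $U(t)$ be the conjugate of $S(t)$ by the Fourier transform in $v$. It is a unitary group on $L^2(\R^6_{x,\xi})$. The substitution $z=x-tv$ gives
\[
|\wh{S(t)\phi}(x,\xi)|\le|t|^{-3}\int\Big|\phi\Big(z,\frac{x-z}t\Big)\Big|\,dz\lesssim|t|^{-3}\n{\wh\phi}_{L^1_{x,\xi}}.
\]
So Theorem \ref{thm:KT} applies with $\mu=3$. Applied to $\lra v^\rho\phi$, it gives the first estimate in \eqref{eq:Str}. Since $S(t)$ commutes with convolution in $x$, Minkowski's inequality and (b) give
\[
\n{S(t)\phi}_{Z^\rho}\le\lra{\nabla_x}^{-\alpha}\n{S(t)\lra{\nabla_x}^\alpha\phi}_{Z^\rho}
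\]
pointwise in $x$. The other two estimates follow, because $\lra{\nabla_x}^{-1/2}$ maps $L^3$ to $L^6$, and $\lra{\nabla_x}^{-s}$ maps $L^3$ to $L^\infty$ for $s>1$.
\end{proof}

\end{document}
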